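\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Oalg}{\mathcal O_{\rm alg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ppg}{prop}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}

\title[The equivariant coarse Baum--Connes conjecture]{A short proof of the equivariant coarse Baum--Connes conjecture for actions with coarsely embeddable quotient}
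\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable amenable group $\Gamma$ act properly and isometrically on a bounded geometry space $X$, with uniformly equivariantly coarsely equivalent orbits. Deng, Fu and Wang proved the equivariant coarse Baum--Connes conjecture for such an action when $X/\Gamma$ coarsely embeds into Hilbert space. We give a short proof which constructs no Dirac map. The obstruction group of the conjecture is a stable and split exact functor of a coefficient algebra, so it is automatically homotopy invariant and factors through $KK$-theory. This allows us to contract the coarse embedding along straight lines, although the contraction is not uniformly continuous. The proof applies to every group satisfying the Baum--Connes conjecture with coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The Baum--Connes conjecture \cite{BCH} and the coarse Baum--Connes conjecture \cite{Roe} predict the $K$-theory of reduced group $C^*$-algebras and of Roe algebras, respectively. They have a common generalization. A proper isometric action of a countable group $\Gamma$ on a discrete metric space $X$ of bounded geometry determines an index map
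$${\rm Ind}^\Gamma:\lim_{d\to\infty}K_*^\Gamma(P_d(X))\to K_*(C^*(X)^\Gamma)$$
from the equivariant $K$-homology of the Rips complexes to the $K$-theory of the equivariant Roe algebra. One says that the \emph{equivariant coarse Baum--Connes conjecture} holds for the action if this map is bijective.

In \cite{Yu00}, Yu proved bijectivity when $\Gamma$ is trivial and $X$ coarsely embeds into Hilbert space. In \cite{HK}, Higson and Kasparov settled the case of cocompact actions of a-T-menable groups. Fu and Wang \cite{FW} treated spaces with an equivariant coarse embedding into Hilbert space, and Guo \cite{Guo} has recently approached their theorem through groupoids. Fu, Wang and Yu \cite{FWY} obtained injectivity for actions of bounded distortion when both $\Gamma$ and $X/\Gamma$ coarsely embed. Our purpose is to give a short proof of the main theorem of Deng, Fu and Wang.

\begin{thm}[{\cite[Theorem 1.1]{DFW}}]\label{main}
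Suppose that a countable amenable group $\Gamma$ acts properly and isometrically on a discrete metric space $X$ of bounded geometry, that the orbits are uniformly equivariantly coarsely equivalent, and that $X/\Gamma$ coarsely embeds into Hilbert space. Then ${\rm Ind}^\Gamma$ is an isomorphism.
\end{thm}

Fu and Zhang \cite{FZ} extended this to a-T-menable groups and to actions with \emph{controlled distortion}. This condition says that each orbit $y\in X/\Gamma$ contains a point $x_y$ such that
\begin{enumerate}
\item[(D1)] $\sup_y\dist(\gamma x_y,x_y)<\infty$ for every $\gamma\in\Gamma$;
\item[(D2)] $\{\gamma\in\Gamma:\dist(\gamma x_y,x_y)\le R\text{ for some }y\}$ is finite for every $R>0$.
\end{enumerate}
With no additional work, our argument gives the following statement. It contains both results, and by \cite{Laf} it also applies to hyperbolic groups.

\begin{thm}\label{general}
Suppose that a countable group $\Gamma$ acts properly, isometrically and with controlled distortion on a discrete metric space $X$ of bounded geometry. If $\Gamma$ satisfies the Baum--Connes conjecture with coefficients and $X/\Gamma$ coarsely embeds into Hilbert space, then ${\rm Ind}^\Gamma$ is an isomorphism.
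\end{thm}

Both earlier proofs rest on the analysis of Bott--Dirac operators. In \cite{DFW}, a coarse embedding $\xi$ of $X/\Gamma$ gives a Bott map into a twisted algebra, and an infinite-dimensional Dirac map provides a left inverse. Defining the latter requires derivative bounds in the twisted algebra and a comparison of its maximal and reduced completions. The proof in \cite{FZ} follows \cite[Chapter 12]{WY}. It reduces to sequences of cocompact actions, and then uses finite-dimensional Bott--Dirac operators and a family version of the Higson--Kasparov theorem.

We shall simply forget the twisting and deform $\xi$ to zero through the maps $s\xi$, $0\le s\le1$. At $s=0$ the Bott map only changes the coefficients by a $KK$-equivalence. Since $\xi$ is unbounded, the deformation is not norm continuous. It does make sense with coefficients in continuous functions on $[0,1]$, and Higson's theorem on stable split exact functors \cite{H87,H88} shows that this is enough. As a result, no differential operators, derivative bounds, gradings or maximal completions occur. For trivial $\Gamma$ we get a short proof of Yu's theorem, which is not assumed. The companion result on maximal Roe algebras \cite[Theorem 1.2]{DFW} is neither used nor reproved.

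As in \cite{DFW}, we quote the description of the index map by localization algebras and the Higson--Kasparov theorem. The other results we quote are general facts of operator $K$-theory: Higson's theorem, classical Bott periodicity, the universal coefficient theorem and the going-down principle.

Several ideas are borrowed. The Bott map, the twisted algebra and its Mayer--Vietoris decomposition are due to Yu \cite{Yu00}, and were adapted to the quotient space in \cite{DFW}. The coefficient algebra is an ungraded form of that of Higson, Kasparov and Trout \cite{HKT}. Bott maps without a Dirac inverse were used to prove injectivity in \cite{KY} and, together with a deformation, in \cite{GWY}. Emerson and Meyer \cite{EM} used stability and split exactness in the coefficients for the stable Higson corona. Our treatment of the orbits combines a swindle in the style of \cite{Yu97} with the crossed product view of localization algebras developed by Nishikawa \cite{Nis}. What we add is the use of Higson's theorem to replace the Dirac map, for surjectivity as well as injectivity.

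In Section 2, we introduce the obstruction algebra and study its dependence on the coefficients. In Section 3, we define its twisted subalgebra and show that this has zero $K$-theory. In Section 4, we deduce the two theorems.

\section{The conjecture and its obstruction algebra}

In this section, we shall restate the conjecture as the vanishing of a $K$-theory group, and then make that group a functor of a coefficient algebra.

\subsection{Rips complexes and modules}
Throughout, $\Gamma$ is a countable group acting properly and isometrically on a discrete metric space $X$ of bounded geometry. Rounding distances up to integers changes neither the hypotheses nor the conclusions, so we assume that distinct points are at distance at least $1$. The quotient $Y=X/\Gamma$, with the distance between orbits as its metric, also has bounded geometry.

A map $f$ between metric spaces is a \emph{coarse embedding} if
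$$\rho_-(\dist(x,x'))\le\dist(f(x),f(x'))\le\rho_+(\dist(x,x'))$$
for some non-decreasing functions $\rho_\pm$ tending to infinity. The hypothesis on the orbits in Theorem \ref{main} provides an equivariant coarse embedding from any orbit to any other, with $\rho_\pm$ independent of the two orbits.

The \emph{Rips complex} $P_d(X)$ is the simplicial complex of probability measures on $X$ whose support has diameter at most $d$. We give $P=\bigcup_dP_d(X)$ the Kantorovich metric
$$\dist(z,z')=\sup\{|z(f)-z'(f)| : f:X\to\R\text{ is $1$-Lipschitz}\}.$$
This metric is $\Gamma$-invariant, comes from a norm, and extends the metric of $X$. A point of $P_d(X)$ is within distance $d$ of each point of its support.

Let $Z\subset P$ be the countable set of measures with rational weights, and put
$$\cM=\ell^2(\Gamma)\otimes\ell^2(\N),\qquad \cH=\ell^2(Z)\otimes\cM.$$
The group acts on $\cM$ by the left regular representation on the first factor, and diagonally on $\cH$. By Fell's absorption principle, the tensor product of $\cM$ with any non-zero separable unitary representation is isomorphic to $\cM$.

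For $E\subset P$, let $\chi_E$ be the projection onto $\ell^2(Z\cap E)\otimes\cM$. Let $B$ be a $C^*$-algebra, with the trivial action, and let $T$ be an adjointable operator on the Hilbert module $\cH\otimes B$. We say that $T$ is \emph{supported in $E$} if $T=\chi_ET\chi_E$. It is \emph{locally compact} if $\chi_ET$ and $T\chi_E$ belong to $\cK(\cH)\otimes B$ for all bounded $E$. Its \emph{propagation} is
$$\ppg(T)=\sup\{\dist(z,z'):\chi_{\{z\}}T\chi_{\{z'\}}\ne0\}.$$

\subsection{The obstruction algebra}

\begin{defn}
A \emph{controlled path over $B$} is a bounded, uniformly norm continuous family $T=(T_t)_{t\ge0}$ of locally compact operators on $\cH\otimes B$ such that
\begin{enumerate}[(1)]
\item $T_0=0$;
\item all $T_t$ are supported in one Rips complex $P_d(X)$;
\item $\ppg(T_t)$ is bounded in $t$ and tends to $0$ as $t\to\infty$.
\end{enumerate}
The $\Gamma$-invariant controlled paths form a $*$-algebra $\Oalg(B)$. The \emph{obstruction algebra} $\cO(B)$ is its completion in the norm $\sup_t\|T_t\|$.
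\end{defn}

The following is the standard reformulation of the conjecture by localization algebras. It goes back to \cite{Yu97}; for the equivariant case see \cite{FWY} and \cite[Chapters 6 and 7]{WY}.

\begin{thm}\label{loc}
The map ${\rm Ind}^\Gamma$ is an isomorphism if and only if $K_*(\cO(\C))=0$.
\end{thm}

Let us match this with the usual notation. The cited results identify $K_*^\Gamma(P_d(X))$ with $K_*(C_L^*(P_d(X))^\Gamma)$, in such a way that ${\rm Ind}^\Gamma$ is induced by the surjections $C_L^*(P_d(X))^\Gamma\to C^*(P_d(X))^\Gamma$ given by evaluation at $0$. Form these algebras on the admissible modules $\chi_{P_d(X)}\cH$. Then the kernels increase with $d$, and their union is dense in $\cO(\C)$.

The customary spherical metric gives the same controlled paths as ours. Indeed, on a fixed $P_d(X)$ the two metrics are uniformly equivalent at small scales, and ours is at most a constant times the spherical one. Conversely, two points of $P_d(X)$ at Kantorovich distance at most $R$ lie in a common simplex of $P_{R+2d}(X)$.

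\subsection{Dependence on the coefficients}
We shall use the following elementary fact several times; see \cite[Section 2.7]{WY}.

\begin{lem}\label{conj}
Let $\psi:C\to D$ be a $*$-homomorphism, and let $V$ be a partial isometry in the multiplier algebra of $D$ with $V^*V\psi(c)=\psi(c)$ for all $c\in C$. Then $\psi$ and $\Ad V\circ\psi$ induce the same map on $K$-theory.
\end{lem}

\begin{thm}[Higson {\cite[Theorem 3.2.2]{H88}, \cite[Theorem 4.5]{H87}}]\label{higson}
Suppose that a functor from $C^*$-algebras to abelian groups preserves split exact sequences and takes the corner embeddings $B\to B\otimes\cK$ to isomorphisms. Then it is homotopy invariant, and its restriction to separable algebras factors through $KK$-theory.
\end{thm}

Write $\cS=C_0(\R)$ and $IB=C([0,1],B)$.

\begin{prop}\label{functor}
The assignment $B\mapsto\cO(B)$ is a functor with the following properties.
\begin{enumerate}[(1)]
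\item The evaluations $\ev_0,\ev_1:\cO(IB)\to\cO(B)$ agree on $K$-theory.
\item A $*$-homomorphism $B\to B'$ of separable algebras which is a $KK$-equivalence induces an isomorphism $K_*(\cO(B))\to K_*(\cO(B'))$.
\item The map $\iota:\cS\otimes\cO(\C)\to\cO(\cS)$, $f\otimes T\mapsto T\otimes f$, is an isomorphism on $K$-theory.
\end{enumerate}
\end{prop}

\begin{proof}
A locally compact operator $T$ of finite propagation is determined by its compressions $\chi_ET\chi_E\in\cK(\cH)\otimes B$ to bounded sets, and its norm is the supremum of their norms. Let $\varphi:B\to B'$ be a completely positive contraction. Applying ${\rm id}\otimes\varphi$ to the compressions gives an operator over $B'$. This operation preserves invariance and local compactness, and does not increase norm, support or propagation. Hence $\varphi$ induces a contraction $\cO(B)\to\cO(B')$, again denoted by $\varphi$. It is a $*$-homomorphism, or an isometric $*$-homomorphism, whenever $\varphi$ is one.

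Let $J$ be an ideal of $B$ such that the quotient map $p:B\to B/J$ has a completely positive contractive section $\sigma$. Then
\begin{equation}\label{exact}
0\to\cO(J)\to\cO(B)\to\cO(B/J)\to0
\end{equation}
is exact. Indeed, $\sigma$ gives surjectivity. The continuous map $1-\sigma p$ fixes the kernel of $p$, and it sends $\Oalg(B)$ into $\Oalg(J)$, hence $\cO(B)$ into $\cO(J)$. In particular, $K_*(\cO(-))$ is split exact.

An equivariant unitary $\cM\otimes\ell^2(\N)\cong\cM$ identifies $\cO(B\otimes\cK)$ with $\cO(B)$. The corner embedding then becomes conjugation by an equivariant isometry of $\cM$. This isometry is a multiplier of $\cO(B)$, so by Lemma \ref{conj} the corner embedding is an isomorphism on $K$-theory. Now (1) and (2) follow from Theorem \ref{higson}.

For (3), consider the extension $0\to\cS\to C_0((-\infty,\infty])\to\C\to0$. The formula for $\iota$ maps its tensor product with $\cO(\C)$ to the corresponding sequence \eqref{exact}, and gives the identity on the quotients. The middle algebra of the extension is contractible, so both middle terms have zero $K$-theory, by (1). The six-term sequences give (3).
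\end{proof}

Note that $\cO(IB)$ is in general much larger than $I\cO(B)$, because the matrix entries of its elements need not be equicontinuous on $[0,1]$. This is why (1) is useful.

For an ideal $J$ of $B$, we regard $\Oalg(J)$ as the ideal of $\Oalg(B)$ consisting of the paths with all matrix entries in $J$.

\section{The twisted obstruction algebra}

In this section, we work under the hypotheses of Theorem \ref{general}. We shall define a coefficient algebra $\cA$ and a subalgebra of $\cO(\cA)$ with zero $K$-theory.

Let $H=\bigcup_m\C^m\subset\ell^2(\N)$. Since $Y$ is countable and $H$ is dense, a bounded perturbation of the given embedding yields a coarse embedding $\xi:Y\to H$.

\subsection{The coefficient algebra}
For $(u,w')\in\R\times\C$, the matrix
$$c(u,w')=\begin{pmatrix}u&\overline{w'}\\ w'&-u\end{pmatrix}$$
equals $\rho p_+-\rho p_-$, where $\rho=(u^2+|w'|^2)^{1/2}$ and $p_\pm$ are complementary projections. For a function $a:\R\times\C^m\to M_{2^m}(\C)$, define $ba:\R\times\C^m\times\C\to M_{2^{m+1}}(\C)$ by
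\begin{equation}\label{b}
(ba)(u,w,w')=a(\rho,w)\otimes p_++a(-\rho,w)\otimes p_-.
\end{equation}
Put $\cA_m=C_0(\R\times\C^m,M_{2^m}(\C))$. On $\cA_0=\cS$, the map $b$ is the $*$-homomorphism $f\mapsto f(c)$. On $\cA_m$, it is the tensor product of this map with the identity of $C_0(\C^m,M_{2^m}(\C))$. Let
$$\cA=\varinjlim\big(\cA_0\xrightarrow{\,b\,}\cA_1\xrightarrow{\,b\,}\cdots\big).$$

Define unbounded functions $c_m$ by $c_0(u)=u$ and $c_{m+1}=bc_m$. By \eqref{b} and induction, $c_m(u,w)$ is self-adjoint with square $u^2+\|w\|^2$. Also $c_m$ is real-linear, since linearity of $c_m$ gives
$$c_{m+1}(u,w,w')=c_m(1,0)\otimes c(u,w')+c_m(0,w)\otimes1.$$
For $v\in\C^m$, define $\beta_v:\cS\to\cA_m$ by
$$\beta_v(f)(u,w)=f(c_m(u,w-v)).$$
Formula \eqref{b} commutes with functional calculus and with translation in $w$. Hence the resulting $*$-homomorphism $\beta_v:\cS\to\cA$ depends only on $v\in H$, and not on $m$. For $f\in\cS$ and $\tau\ge1$, write $f_\tau(u)=f(u/\tau)$.

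\begin{lem}\label{bott}
\begin{enumerate}[(1)]
\item The map $\beta_0:\cS\to\cA$ is a $KK$-equivalence.
\item For $g(u)=(u+i)^{-1}$, we have $\|\beta_v(g_\tau)-\beta_{v'}(g_\tau)\|\le\|v-v'\|/\tau$. Moreover, $v\mapsto\beta_v(f)$ is norm continuous for every $f\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The unitary $-\exp(2i\arctan u)$ generates $K_1(\cS)$. Its image $-\exp(2i\arctan c)$ is a homeomorphism from $\R^3\cup\{\infty\}$ onto $SU(2)$, so it generates $K_1(\cA_1)\cong\mathbb Z$ by Bott periodicity. Both $K_0$-groups vanish. Thus $b:\cA_0\to\cA_1$ is an isomorphism on $K$-theory. So are the other connecting maps, which are matrix amplifications of its suspensions, and therefore so is $\beta_0$. The algebras $\cS$ and $\cA$ are in the bootstrap class, the latter as a countable inductive limit of separable type I algebras. By the universal coefficient theorem, a $KK$-class between such algebras is invertible if it is an isomorphism on $K$-theory \cite[Proposition 23.10.1]{Bla}.

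(2) We have $\|c_m(u,w-v)-c_m(u,w-v')\|=\|v-v'\|$, so the estimate follows from the resolvent identity. Continuity follows because $g$ generates $\cS$.
\end{proof}

Write the centre of $\cA$ as $C_0(\Omega)$. The space $\Omega$ is metrizable, since $\cA$ is separable. An open set $U\subset\Omega$ determines the ideal $\cA_U=\overline{C_0(U)\cA}$.

For $v\in H$ and $r>0$, let $h_{v,r}$ be the image of the function $\max(r-|u|,0)$ under $\beta_v$. In every $\cA_m$ with $v\in\C^m$, this is the scalar function $\max(r-\|(u,w-v)\|,0)$. It is therefore central in $\cA$, and we put $U(v,r)=\{h_{v,r}>0\}\subset\Omega$. Multiplying and comparing these functions in some $\cA_m$ gives
\begin{align}
U(v,r)\cap U(v',r')=\emptyset\quad&\text{if }\|v-v'\|\ge r+r',\label{disjoint}\\
U(v,r)\subset U(v',r')\quad&\text{if }\|v-v'\|\le r'-r,\label{nested}\\
\beta_v(f)\in\cA_{U(v,r)}\quad&\text{if }f\in C_c(-r,r).\label{support}
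\end{align}

\subsection{Twisting by the quotient space}
Enumerate $Y$, and for $z\in P$ let $q(z)\in Y$ be the first orbit meeting the support of $z$. The map $q$ is $\Gamma$-invariant. Write $\chi_y=\chi_{q^{-1}(y)}$. A point $z\in P_d(X)$ lies within distance $d$ of the orbit $q(z)$. Hence, for every controlled path $T$, there is $R>0$ such that
\begin{equation}\label{band}
\chi_yT\chi_{y'}=0\quad\text{whenever }\dist(y,y')>R.
\end{equation}

\begin{defn}
A path $T\in\Oalg(\cA)$ is \emph{twisted} if there is $r>0$ such that
$$\chi_yT\in\Oalg(\cA_{U(\xi(y),r)})\quad\text{for all }y\in Y.$$
For an open set $U\subset\Omega$, let $\cT(U)$ be the closure of the set of twisted paths in $\Oalg(\cA_U)$. The \emph{twisted obstruction algebra} is $\cT=\cT(\Omega)$.
\end{defn}

The twisted paths form a right ideal of $\Oalg(\cA)$. By \eqref{band}, \eqref{nested} and the upper bound for $\xi$, they are closed under adjoints. Thus $\cT$ is a $C^*$-subalgebra of $\cO(\cA)$, and each $\cT(U)$ is an ideal of $\cT$. The remainder of this section proves the following result.

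\begin{prop}\label{vanish}
We have $K_*(\cT)=0$.
\end{prop}

\subsection{Operators supported near the orbits}
We first treat the pieces into which $\cT$ will be cut. Let $(B_y)_{y\in Y}$ be $C^*$-algebras, and let $B=\bigoplus_yB_y$. An operator $T$ on $\cH\otimes B$ is a bounded family of operators $T^y$ on $\cH\otimes B_y$. For $E\subset P$, let $N_R(E)$ be the union of the closed $R$-balls in $P$ with centres in $E$. We define two $C^*$-algebras.
\begin{itemize}
\item $\cN$ is the closure of the set of $T\in\Oalg(B)$ for which there is $R$ such that $T^y_t$ is supported in $N_R(\Gamma x_y)$ for all $y$ and $t$.
\item $\cL$ is the closure of the set of controlled paths $T$ over $B$, \emph{not necessarily invariant}, for which there is $R$ such that $T^y_t$ is supported in $N_R(x_y)$ for all $y$ and $t$.
\end{itemize}
A bounded set meets $N_R(\Gamma x_y)$ for only finitely many $y$, so in both cases local compactness can be checked for each $y$ separately. By (D1), conjugation defines an action of $\Gamma$ on $\cL$.

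\begin{lem}\label{swindle}
For every finite subgroup $F\subset\Gamma$, we have $K_*(\cL\rtimes F)=0$.
\end{lem}

\begin{proof}
Fix $R$, and let $\Delta_y\subset P$ be the simplex spanned by $X\cap N_R(Fx_y)$. By (D1), these $F$-invariant simplices have diameter at most some $D$ independent of $y$. Let $\cL_R$ be the closure of the set of controlled paths with each $T^y_t$ supported in $\Delta_y$. The increasing union of the algebras $\cL_R$ is dense in $\cL$, so it suffices to show that $K_*(\cL_R\rtimes F)=0$.

Let $o_y\in Z\cap\Delta_y$ be the barycentre of $Fx_y$. For integers $n,k\ge0$ and $z\in\Delta_y$, put
$$\lambda_{n,k}=\max\Big(1-\frac n{k+1},0\Big),\qquad \theta_{n,k}(z)=\lambda_{n,k}z+(1-\lambda_{n,k})o_y.$$
The map $\theta_{n,k}$ is $F$-equivariant, preserves $Z\cap\Delta_y$, and multiplies distances by $\lambda_{n,k}$. Increasing $n$ or $k$ by one moves $\theta_{n,k}(z)$ by at most $D/(k+1)$.

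Choose an equivariant unitary $j:\ell^2(\N^2)\otimes\ell^2(Z)\otimes\cM\to\cM$. On each space $\chi_{\Delta_y}\cH$, the formula
$$W_{n,k}(\delta_z\otimes\eta)=\delta_{\theta_{n,k}(z)}\otimes j(\delta_{(n,k)}\otimes\delta_z\otimes\eta)$$
defines $F$-equivariant isometries with mutually orthogonal ranges. Interpolate them by the isometries
$$W_n(t)=\cos\big(\tfrac\pi2(t-k)\big)W_{n,k}+\sin\big(\tfrac\pi2(t-k)\big)W_{n,k+1},\qquad k\le t\le k+1.$$
Extend each controlled path $T\in\cL_R$ by zero to negative times, and set
$$\psi(T)_t=\sum_{n\ge0}W_n(t)\,T_{t-n}\,W_n(t)^*.$$

For each $t$ the sum is finite. Its terms act on mutually orthogonal subspaces which do not depend on $t$. Hence $\psi(T)$ is bounded, uniformly continuous, locally compact and zero at $t=0$. For $t>0$ in $[k,k+1]$ and $t'=t-n\ge0$, the $n$-th term has propagation at most
$$\lambda_{n,k}\ppg(T_{t'})+\frac{2D}{k+1}\le\min\Big(1,\frac{t'+1}t\Big)\ppg(T_{t'})+\frac{2D}t.$$
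As $t\to\infty$, this tends to zero uniformly in $t'$, because $\ppg(T_{t'})$ is bounded and vanishes at infinity. So $\psi$ defines an $F$-equivariant endomorphism of $\cL_R$.

Write $\psi$ as the orthogonal sum $\Ad W_0+\psi'$, where $\psi'$ collects the terms with $n\ge1$. In $\psi'$, replace $T_{t-n}$ by $T_{t-n+s}$, where $0\le s\le1$. By uniform continuity of $T$ and the same estimate with $t'=t-n+s$, this is an equivariant homotopy from $\psi'$ to $\Ad Q\circ\psi$, where
$$Q(t)=\sum_{n\ge0}W_{n+1}(t)W_n(t)^*.$$
The isometry $W_0(t)$ and the partial isometry $Q(t)$ are Lipschitz in $t$. Their propagations are $0$ and at most $2D/(k+1)$, respectively. They are therefore $F$-invariant multipliers of $\cL_R$, and $Q^*Q\psi(T)=\psi(T)$. By Lemma \ref{conj}, we get $\psi_*={\rm id}+\psi_*$ on $K_*(\cL_R\rtimes F)$, so this group is zero.
\end{proof}

The next lemma is the only place where the hypothesis on the group is used.

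\begin{lem}\label{orbits}
We have $K_*(\cL\rtimes_r\Gamma)=0$ and $K_*(\cN)=0$.
\end{lem}

\begin{proof}
The going-down principle (\cite{CEO}, \cite[Theorem 9.3]{MN}) states that if $L$ is a separable $\Gamma$-$C^*$-algebra with $K_*(L\rtimes F)=0$ for all finite subgroups $F$, then $K_*^{\rm top}(\Gamma;L)=0$. The Baum--Connes conjecture with coefficients then gives $K_*(L\rtimes_r\Gamma)=0$.

Every separable invariant subalgebra $L_1\subset\cL$ lies in such an $L\subset\cL$. Indeed, the groups $K_*(L_1\rtimes F)$ have countably many elements altogether. By Lemma \ref{swindle}, all of them vanish after passing to some larger separable invariant subalgebra $L_2$. Repeat this step and take $L=\overline{\bigcup_nL_n}$. The first assertion now follows from continuity of $K$-theory.

The regular representation realizes $\cL\rtimes_r\Gamma$ faithfully as an algebra of paths of operators on $\cH\otimes\ell^2(\Gamma)\otimes B$, by
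$$\pi(a\gamma)=\sum_{h\in\Gamma}h(a)\otimes e_{h,h\gamma}\qquad(a\in\cL,\ \gamma\in\Gamma),$$
where the $e_{h,h'}$ are matrix units. Identify $\cM\otimes\ell^2(\Gamma)$ equivariantly with $\cM$. If $a$ is a controlled path with $a^y$ supported in $N_R(x_y)$, then $\pi(a\gamma)$ is invariant and has the same propagation as $a$. Its $y$-component is supported in $N_R(\Gamma x_y)$, and is locally compact because the action is proper. Thus $\pi(\cL\rtimes_r\Gamma)$ is a subalgebra of $\cN$ with zero $K$-theory.

Fix $R$, and let $\cN_R\subset\cN$ be the closure of the set of $T\in\Oalg(B)$ with each $T^y$ supported in $N_R(\Gamma x_y)$. Define a function $\phi^y$ on $Z$ by
$$\phi^y(z)=\big(\#\{h\in\Gamma:\dist(z,hx_y)\le R\}\big)^{-1/2}\quad\text{if }\dist(z,x_y)\le R,$$
and by $\phi^y(z)=0$ otherwise. Then $\sum_hh(\phi^y)^2$ is the characteristic function of $N_R(\Gamma x_y)$. Regard $\phi=(\phi^y)_y$ as a multiplication operator. The formula
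$$V\eta=\sum_{h\in\Gamma}h(\phi)\eta\otimes\delta_h$$
defines an invariant partial isometry of propagation zero. It is a multiplier of $\cN$, and $V^*V$ acts as the identity on $\cN_R$. For a controlled path $T\in\cN_R$, invariance gives
$$VTV^*=\sum_{h,h'}h(\phi)\,T\,h'(\phi)\otimes e_{h,h'}=\pi\Big(\sum_\gamma a_\gamma\gamma\Big),\qquad a_\gamma=\phi\,T\,\gamma(\phi)\in\cL.$$
Here $a_\gamma=0$ unless $\dist(x_y,\gamma x_y)\le2R+\sup_t\ppg(T_t)$ for some $y$. By (D2), the sum over $\gamma$ is finite. So $\Ad V$ maps $\cN_R$ into $\pi(\cL\rtimes_r\Gamma)$, and by Lemma \ref{conj} the inclusion $\cN_R\subset\cN$ is zero on $K$-theory. The increasing union of the algebras $\cN_R$ is dense in $\cN$, whence $K_*(\cN)=0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{vanish}]
Call an open set $U\subset\Omega$ \emph{separated} if, for some $r$, it is a disjoint union of open sets $U_y\subset U(\xi(y),r)$, $y\in Y$, some of which may be empty. Then $\cA_U=\bigoplus_y\cA_{U_y}$. We claim that $\cT(U)$ is the algebra $\cN$ of the family $B_y=\cA_{U_y}$.

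Let $T\in\Oalg(\cA_U)$. By \eqref{disjoint} and \eqref{nested}, $T$ is twisted if and only if $\|\xi(y)-\xi(y')\|$ is bounded on the set of pairs with $\chi_{y'}T^y\ne0$. As $\xi$ is a coarse embedding, this holds if and only if $\dist(y,y')$ is bounded on that set. Since $T$ has bounded propagation and is supported in one Rips complex, this in turn says that there is $R$ such that each $T^y$ is supported in $N_R(\Gamma x_y)$. This proves the claim. By Lemma \ref{orbits}, $K_*(\cT(U))=0$ for every separated $U$.

For arbitrary open sets $U$ and $U'$, we have
$$\cT(U)\cap\cT(U')=\cT(U\cap U'),\qquad\cT(U)+\cT(U')=\cT(U\cup U').$$
The first equality holds because the intersection of two closed ideals is their product. For the second, take a partition of unity $\varphi+\varphi'=1$ on $U\cup U'$ subordinate to $U$ and $U'$. These functions are central multipliers of $\cA_{U\cup U'}$. They carry this algebra into $\cA_U$ and $\cA_{U'}$, respectively, and preserve each of its ideals. So a twisted path $T$ over $\cA_{U\cup U'}$ is the sum of $\varphi T\in\cT(U)$ and $\varphi'T\in\cT(U')$. Since a sum of two closed ideals is closed, the equality follows.

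An open subset of a separated set is separated. The Mayer--Vietoris sequence and induction therefore give $K_*(\cT(U))=0$ whenever $U$ is a finite union of separated sets. This applies to $\Omega_r=\bigcup_yU(\xi(y),r)$. Indeed, join distinct $y,y'\in Y$ by an edge when $\|\xi(y)-\xi(y')\|<2r$. This graph has bounded degree, so its vertices can be properly coloured with finitely many colours. By \eqref{disjoint}, each colour contributes a separated set.

Every twisted path lies in $\cT(\Omega_r)$ for some $r$. Hence $K_*(\cT)=\lim_rK_*(\cT(\Omega_r))=0$.
\end{proof}

\section{Proof of the main results}

In this section, we shall construct the Bott maps of all the maps $s\xi$ at once, and compare the two ends $s=0$ and $s=1$.

\begin{proof}[\bf Proof of Theorem \ref{general}]
By Lemma \ref{bott}(2), for each $y\in Y$ there is a $*$-homomorphism
$$\Phi_y:\cS\to I\cA,\qquad\Phi_y(f)(s)=\beta_{s\xi(y)}(f).$$
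The formula $\Phi(f)=\sum_y\chi_y\otimes\Phi_y(f)$ represents $\cS$ by invariant operators of propagation zero on $\cH\otimes I\cA$. For $f\in\cS$, $T\in\Oalg(\C)$ and $\tau\ge1$, put
$$\Theta_\tau(f\otimes T)=\Phi(f_\tau)(T\otimes1).$$
This path is locally compact, because $q$ takes finitely many values on a bounded subset of a Rips complex. So it belongs to $\Oalg(I\cA)$, and it depends norm continuously on $\tau$.

Choose $R$ as in \eqref{band}, and let $N$ bound the cardinalities of the $R$-balls in $Y$. The commutator $[\Phi(f_\tau),T\otimes1]$ has the blocks
$$\chi_yT\chi_{y'}\otimes\big(\Phi_y(f_\tau)-\Phi_{y'}(f_\tau)\big),$$
of which at most $N$ are non-zero in each row and each column. For $g(u)=(u+i)^{-1}$, Lemma \ref{bott}(2) gives
$$\big\|[\Phi(g_\tau),T\otimes1]\big\|\le\frac{N\|T\|}{\tau}\sup_{\dist(y,y')\le R}\|\xi(y)-\xi(y')\|,$$
which tends to zero as $\tau\to\infty$. Since $g$ generates $\cS$, the $*$-homomorphisms $f\mapsto\Phi(f_\tau)$ and $T\mapsto T\otimes1$ commute asymptotically. As $\cS$ is nuclear, $\Theta$ extends to an asymptotic morphism from $\cS\otimes\cO(\C)$ to $\cO(I\cA)$. It induces a map
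$$\Theta_*:K_*(\cS\otimes\cO(\C))\to K_*(\cO(I\cA)).$$

At $s=0$, we have $\ev_0\Theta_\tau(f\otimes T)=T\otimes\beta_0(f_\tau)$. This is a continuous path of $*$-homomorphisms, equal at $\tau=1$ to the composition
$$\cS\otimes\cO(\C)\xrightarrow{\ \iota\ }\cO(\cS)\xrightarrow{\ \beta_0\ }\cO(\cA).$$
By Lemma \ref{bott}(1) and Proposition \ref{functor}(2) and (3), the map $(\ev_0)_*\Theta_*$ is an isomorphism.

At $s=1$, we have $\chi_y\ev_1\Theta_\tau(f\otimes T)=\chi_yT\otimes\beta_{\xi(y)}(f_\tau)$. If $f\in C_c(-r,r)$, then $\ev_1\Theta_\tau(f\otimes T)$ is twisted with constant $\tau r$, by \eqref{support}. Such tensors $f\otimes T$ span a dense subalgebra, so $\ev_1\Theta$ factors through an asymptotic morphism into $\cT$. By Proposition \ref{vanish}, the map $(\ev_1)_*\Theta_*$ is zero.

By Proposition \ref{functor}(1), these two maps are equal. Hence $K_*(\cS\otimes\cO(\C))=0$, that is, $K_*(\cO(\C))=0$. Theorem \ref{loc} finishes the proof.
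\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Countable amenable groups satisfy the Baum--Connes conjecture with coefficients \cite{HK}. It remains to check controlled distortion, which we do as in \cite{FZ}. Fix $x_0\in X$. Choose equivariant coarse embeddings $f_y$ from $\Gamma x_0$ to the orbits $y\in Y$, with common control functions $\rho_\pm$, and put $x_y=f_y(x_0)$. Then
$$\rho_-(\dist(\gamma x_0,x_0))\le\dist(\gamma x_y,x_y)\le\rho_+(\dist(\gamma x_0,x_0))$$
for all $\gamma$ and $y$. The upper bound gives (D1). The lower bound and properness of the action give (D2). Thus Theorem \ref{general} applies.
\end{proof}

\begin{rem}
Conditions (D1) and (D2) were used only in Lemmas \ref{swindle} and \ref{orbits} and in defining the action on $\cL$. There each component $T^y$ acts on its own copy of $\cH$. Precomposing the action on that copy with an automorphism $\alpha_y$ of $\Gamma$ changes neither $\cN$ nor the isomorphism class of $\cM$. So it is enough to assume (D1) and (D2) with $\alpha_y(\gamma)x_y$ in place of $\gamma x_y$. This weaker condition always holds when $\Gamma$ is a normal subgroup of a countable group $X$ with a proper left-invariant metric: take $\alpha_y(\gamma)=x_y\gamma x_y^{-1}$. In particular, the proof covers the group extensions of Arzhantseva and Tessera \cite{AT} which motivated \cite{DFW}.
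\end{rem}

\end{document}
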